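\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\HH{\mathbb{H}}\def\OO{\mathbb{O}}
\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}\def\cU{\mathcal{U}}
\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fk{\mathfrak{k}}
\def\fso{\mathfrak{so}}\def\fsl{\mathfrak{sl}}\def\fgl{\mathfrak{gl}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Rigid and quasi-homogeneous spinorial Fano manifolds]{The classification of rigid and of quasi-homogeneous spinorial Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the Fano manifolds cut out in an orthogonal Grassmannian $OG(k,m)$ by a general section of a sum of spinor bundles, we determine those that are locally rigid and those that are quasi-homogeneous. There is no bound on $k$, on $m$, or on the number of summands. The two cases left open by Frassineti and Manivel have cohomogeneity exactly one. The main tool is a uniform computation of the cohomology of the tangent bundle. We also obtain a one-parameter family of prime Fano compactifications of $SL_3$.
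\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection*{Rigid Fano manifolds}
A complex Fano manifold $X$ is locally rigid if $H^1(X,TX)=0$. It is quasi-homogeneous if $Aut(X)$ has an open orbit; in general, the codimension of a general orbit is the cohomogeneity of $X$. Rational homogeneous spaces have both properties, and one would like to know which of their natural subvarieties keep them. Bai, Fu and Manivel \cite{bfm} classified the locally rigid complete intersections and the quasi-homogeneous hyperplane sections. For bundles of higher rank on ordinary Grassmannians, the study of deformations of zero loci goes back to K\"uchle \cite{kuchle}.

Frassineti and Manivel \cite{fm} singled out eighteen zero loci of spinor bundles on orthogonal Grassmannians $OG(k,m)$ with $m\le 14$. Their Theorems A and B assert that these manifolds are locally rigid, and that they are quasi-homogeneous with two possible exceptions, in $OG(4,14)$ and $OG(5,14)$. For these two they bound the cohomogeneity by one, and report computer evidence against an open orbit.

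We settle these two cases, and we replace the list by a classification that is valid for all $k$ and $m$ and all sums of spinor bundles. Along the way, two statements of \cite{fm} have to be corrected.

\subsection*{Spinor bundles}
Let $V$ be a non-degenerate quadratic space of dimension $m\ge 7$. Put $n=\lfloor m/2\rfloor$, $G=Spin_m$ and $\fg=\fso_m$. We use the model $\wedge^\bullet\langle e_1,\dots,e_n\rangle$ for spinors, on which the vectors $e_i$ and $f_i$ of a hyperbolic basis act by wedge product and by contraction. The half-spin representations are $\Delta_\pm$; for odd $m$ we write $\Delta_+$ for the spin representation.

Let $Y=OG(k,m)$, with tautological bundle $\cU$, and put $r=m-2k$. We exclude $r=1$, which loses nothing since $OG(k,2k+1)\simeq OG(k+1,2k+2)_+$. The spinor bundles $\cS_\pm$ are the irreducible homogeneous bundles with $H^0(\cS_\pm)=\Delta_\pm$. For $r\ge 2$ they have rank $2^{\lfloor (r-1)/2\rfloor}$, and their fibers at $U$ are the (half-)spin representations of $U^\perp/U$. A spinor $\delta$ then vanishes at $U$ if and only if $\omega_U.\delta=0$, where $\omega_U$ is a Pl\"ucker vector \cite[Lemma 1]{fm}. For $r=0$, we take for $Y$ the component on which $\cS_+=\cO(1)$ and $\cS_-=\cU(1)$.

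Consider a bundle
$$\cE=\cS_+^{\oplus a}\oplus\cS_-^{\oplus b},\qquad 0<N:=\mathrm{rank}\,\cE<\dim Y.$$
Here $b=0$ if $m$ is odd, and by symmetry we suppose $a\ge b$ if $r>0$. As in \cite{bfm}, we always assume that $-K_Y-c_1(\cE)$ is ample. Explicitly,
\begin{equation}\label{fano}
N\le 2(k+r-2)\ \ (r\ge 3),\qquad a,b\le k\ \ (r=2),\qquad a+(n-2)b\le 2n-3\ \ (r=0).
\end{equation}
Smooth zero loci are then Fano. The converse holds when $Y$ has Picard number one, that is, when $r\ne2$. We denote by $X_{k,m}(a,b)$ the zero locus of a general section. Following the last remark of \cite{fm}, we call it a \emph{spinorial Fano manifold}.

We say that its type is \emph{elementary} if $k\le 2$, or $(k,m)=(4,8)$, or if $b>0$ and $(k,m)$ is $(5,10)$ or $(6,12)$. These types give familiar varieties. By Proposition \ref{elementary} their components are locally rigid and quasi-homogeneous, except for the linear sections of $G(3,6)$ of codimension at least two, which are neither.

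\subsection*{Generic isotropy algebras}
The components of a section $s$ of $\cE$ span subspaces $A\subset\Delta_+$ and $B\subset\Delta_-$. Let
$$\fh=\{\xi\in\fg \mid \xi.s\in \End(\cE)s\},$$
and let $H\subset G$ be the corresponding connected subgroup. It acts on the zero locus of $s$. Unless $r=0$ and $ab>0$, the algebra $\fh$ is the stabilizer of $(A,B)\in G(a,\Delta_+)\times G(b,\Delta_-)$. Table 1 gives this stabilizer for general $(A,B)$, together with the codimension $\kappa$ of the orbit. For all other non-elementary types $\fh=0$ (Proposition \ref{table}).

$$\begin{array}{cclc|cclc}
m&(a,b)&\fh&\kappa&m&(a,b)&\fh&\kappa\\ \hline
8&(a,0)&\fso_a\oplus\fso_{8-a}&0& 10&(2,0)&\fg_2\oplus\fsl_2&0\\
8&(1,1)&\fg_2&0& 10&(3,0)&\fsl_2^{\,2}&0\\
8&(2,1)&\fgl_3&0& 10&(1,1)&\fgl_4&1\\
8&(3,1)&\fsl_2^{\,2}&0& 10&(2,1)&\fsl_2&1\\
8&(2,2)&\fgl_1\oplus\fgl_2&1& 11&(1,0)&\fsl_5&0\\
8&(3,2)&\fgl_1^{\,2}&1& 12&(1,0)&\fsl_6&0\\
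9&(1,0)&\fso_7&0& 12&(2,0)&\fsl_2^{\,3}&3\\
9&(2,0)&\fgl_3&1& 12&(1,1)&\fsl_2^{\,2}&2\\
10&(1,0)&(\fgl_1\oplus\fso_7)\ltimes\CC^8&0& 13&(1,0)&\fsl_3^{\,2}&1\\
&&&& 14&(1,0),(0,1)&\fg_2^{\,2}&0
\end{array}$$
\begin{center}\small Table 1. Generic isotropy algebras\end{center}

\subsection*{Results I: The two classifications}\

\medskip\noindent{\bf Theorem A.} {\it A spinorial Fano manifold $X_{k,m}(a,b)$ of non-elementary type is locally rigid if and only if one of the following holds:
\begin{itemize}
\item $m=8$ and $b\le 1$;
\item $m=10$, $a\le 3$ and $b=0$;
\item $m\in\{9,11,12,14\}$ and $a+b=1$.
\end{itemize}}

\medskip\noindent{\bf Theorem B.} {\it A spinorial Fano manifold $X_{k,m}(a,b)$ of non-elementary type is quasi-homogeneous if and only if one of the following holds:
\begin{itemize}
\item $m=8$ and $a+b\le 4$;
\item $m\in\{9,10\}$ and $a+b\le 2$;
\item $m\in\{11,12\}$ and $a+b=1$;
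\item $m=14$, $a+b=1$ and $k\in\{3,7\}$.
\end{itemize}
For $k=4,5,6$, the manifold $X_{k,14}(1,0)$ has cohomogeneity exactly one.}

\medskip
Thus $28$ non-elementary types are locally rigid and $26$ are quasi-homogeneous. They are displayed in Table 2. Neither property implies the other.

$$\begin{array}{cccccc}
m&(a,b)&k&\dim X&h^1(TX)&\text{open orbit}\\ \hline
8&a\le3,\ b\le 1&3&9-a-b&0&\text{yes}\\
8&(2,2)&3&5&1&\text{yes}\\
9&(1,0)&3&10&0&\text{yes}\\
9&(2,0)&3&8&1&\text{yes}\\
10&(1,0)&3,4,5&13,13,9&0&\text{yes}\\
10&(2,0)&3,4,5&11,12,8&0&\text{yes}\\
10&(1,1)&3,4&11,12&1&\text{yes}\\
10&(3,0)&3,4,5&9,11,7&0&\text{no}\\
11&(1,0)&3,4&14,16&0&\text{yes}\\
12&(1,0)&3,4,5,6&17,20,19,14&0&\text{yes}\\
14&(1,0)&3,7&19,20&0&\text{yes}\\
14&(0,1)&7&14&0&\text{yes}\\
14&(1,0)&4,5,6&26,28,26&0&\text{no}
\end{array}$$
\begin{center}\small Table 2. The locally rigid or quasi-homogeneous types\end{center}

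\subsection*{Results II: Vector fields and deformations}
To exclude rigidity or an open orbit, one must control all vector fields on $X$, for infinitely many types. The next statement does this for every smooth zero locus, general or not.

\medskip\noindent{\bf Theorem C.} {\it Let $s$ be a section of $\cE$ transverse to the zero section, for a non-elementary type. Its zero locus $X$ is non-empty and connected, and there is an exact sequence
$$0\lra H^0(X,TX)\lra\fg\lra H^0(Y,\cE)/\End(\cE)s\lra H^1(X,TX)\lra\CC^{\varepsilon}\lra 0,$$
in which $\xi\in\fg$ is sent to $\xi.s$. In particular $H^0(X,TX)=\fh$. One has $\varepsilon=0$, except that $\varepsilon=1$ for the seven types
\begin{equation}\label{seven}
\begin{gathered}
X_{3,10}(4,0),\quad X_{3,10}(4,1),\quad X_{3,13}(2,0),\quad X_{3,14}(2,0),\\
X_{3,14}(1,1),\quad X_{3,15}(1,0),\quad X_{3,16}(1,0).
\end{gathered}
\end{equation}}

So exactly seven of these families fail to be locally complete. Together with Table 1, Theorem C gives $h^0(TX)$ and $h^1(TX)$ for the general member of every non-elementary family. In particular $Aut(X_{k,m}(a,b))$ is finite for $m\ge 15$ and $k\geq 3$. We do not determine the groups of components.

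\subsection*{Relation with earlier work}
The use of the normal sequence, the Koszul complex and Bott's theorem is the strategy of \cite{fm}, where the vanishings are checked one variety at a time, mostly by computer. Our argument treats all types together and needs no computer. For linear sections of spinor varieties ($r=b=0$), Theorems A and C are contained in \cite{bfm}. Frassineti \cite{fr} proved that the family of fourfolds $X_{3,9}(4,0)$ is locally complete, with $\chi(TX)=-12$; this agrees with Theorem C. Open orbits for the varieties listed in \cite{fm} are due to those authors and their references. We quote three of these cases and give new proofs for the others.

Our results differ from \cite{fm} on two points. First, $X_{3,10}(1,1)$ is listed there as locally rigid, whereas it has one modulus. The two spinors are killed by $\fsl_4$, but the lines they span are preserved by $\fgl_4$, so $\PP(\Delta_+)\times\PP(\Delta_-)$ has no open orbit. Second, $X_{3,13}(1,0)$ is described there as a compactification of $SL_3\times SL_3$ modulo a finite group, whereas it has cohomogeneity one. A family of prime Fano compactifications of a semisimple group does nevertheless exist, in $OG(3,9)$. Both facts are proved in the last section.

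\section{Proofs}

\subsection*{Vanishing theorems}
We write weights in the standard orthonormal basis, so that $\rho_i=m/2-i$. The bundle $\cU^\vee$ has highest weight $(1,0,\dots,0)$, and $\cS_\pm$ have highest weights $(\frac12,\dots,\frac12,\pm\frac12)$. By Bott's theorem, the irreducible bundle of highest weight $\lambda$ is acyclic unless $\lambda+\rho=w(\lambda'+\rho)$ for a dominant weight $\lambda'$ and an element $w$ of the Weyl group. In that case its only cohomology is the irreducible module attached to $\lambda'$. The degree is the number of positive roots that are negative on $\lambda+\rho$. In particular, the bundle is acyclic if two coordinates of $\lambda+\rho$ have the same absolute value.

Suppose first that $r\ge2$. Then $\wedge^j\cE^\vee$ is a sum of irreducible bundles with highest weights $(-\frac j2,\dots,-\frac j2;\mu)$, where $\mu=(\mu_1,\dots,\mu_{n-k})$ is dominant for $Spin_r$. Note that $N\le 2(k+r-2)$ also holds for $r=2$.

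\begin{lemma}\label{weights}
Let $k\ge3$ and $r\ge2$, and let $\mu$ occur in $\wedge^j\cE^\vee$.
\begin{enumerate}
\item If $r=2$ then $|\mu_1|\le k/2$. If $r\ge3$ then $\mu_1\le\frac12\min(j,N-j)$.
\item If $r\ge5$ then $\mu_1+\mu_2\le N/4\le 2k-2$.
\item If $r\ge4$ then $|\mu_2|\le k-1$, except for the type $X_{3,10}(5,0)$ with $j=5$ and $\mu=(\frac52,\frac52)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $\mu$ is a sum of $j$ of the $N$ weights $(\pm\frac12,\dots,\pm\frac12)$ of $Spin_r$ on $\cE^\vee$. For $r=2$ each sign occurs at most $k$ times. For $r\geq3$ each sign of the first coordinate occurs $N/2$ times. For $r\ge5$ each choice of the first two signs occurs $N/4$ times. This gives (1) and the first inequality of (2).

Suppose that $r\ge5$ and $N>8k-8$. Since $4$ divides $N$, we have $N\ge 8k-4$, so $r\ge 3k\ge9$ by \eqref{fano}. Then $8$ divides $N$, so $N\ge 8k$ and $r\ge 3k+2\ge 11$. Now \eqref{fano} gives $N\le\frac83(r-2)$. This is less than the rank of one spinor bundle, a contradiction.

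For $r\ge 5$, (3) follows from (2). For $r=4$ we have $|\mu_2|\le\mu_1\le N/4\le k/2+1$. So $|\mu_2|>k-1$ forces $k=3$, $N=10$, $j=5$ and $\mu_1=|\mu_2|=\frac52$. In that case $\mu_2=(a-b)/2$, whence $b=0$.
\end{proof}

\begin{prop}\label{bott}
Let $k\ge3$, $r\ge2$ and $1\le j\le N$.
\begin{enumerate}
\item The bundle $\wedge^j\cE^\vee\otimes\cF$ is acyclic for $\cF=\cO$, $\cU^\vee$ and $\cU^\vee\otimes\cU$.
\item The only cohomology of the bundles $\wedge^j\cE^\vee\otimes S^2\cU^\vee$ is $H^4$ for $j=4$. It has dimension $1$ for the types \eqref{seven}, dimension $5$ for $X_{3,10}(5,0)$, and is zero otherwise.
\item The only cohomology of the bundles $\wedge^j\cE^\vee\otimes\cE$ is $H^0(\cE^\vee\otimes\cE)=\fgl_a\oplus\fgl_b$ and, for $X_{3,10}(5,0)$, $H^6(\wedge^5\cE^\vee\otimes\cE)=\CC^5$.
\end{enumerate}
\end{prop}

\begin{proof}
All the irreducible summands have highest weights of the form
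$$\lambda=(\alpha_1-\tfrac t2,\dots,\alpha_k-\tfrac t2;\nu),$$
where $\alpha$ is one of $0$, $(1,0,\dots,0)$, $(2,0,\dots,0)$, $(1,0,\dots,0,-1)$. Write $\lambda+\rho=(x_1,\dots,x_k;y_1,\dots,y_{n-k})$ and $t'=2(k+r-1)-t$. Define the \emph{depth} of a coordinate $z$ to be the integer $d(z)=\frac m2+\{\frac t2\}-|z|$, where $\{\cdot\}$ is the fractional part. Then
\begin{align*}
d(x_i)&=\min\big(\,i-\alpha_i+\lceil t/2\rceil,\ \ k+1-i+\alpha_i+\lceil t'/2\rceil\,\big),\\
d(y_p)&=k+p-\lfloor|\nu_p|\rfloor .
\end{align*}
Suppose that the summand is not acyclic. The coordinates of $\lambda'$ have absolute value at least $\{t/2\}$. Hence, for every $i$,
\begin{equation}\label{depth}
\text{at least $i$ coordinates of $\lambda+\rho$ have depth at most $i$.}
\end{equation}

For (1) and (2) we have $t=j$, $\nu=\mu$ and $t'\ge N-j+2$. Choose two coordinates, of depths at most $1$ and at most $2$. Lemma \ref{weights} gives $\lfloor|\mu_2|\rfloor\le k-1$ in all cases, so they are among $x_1,x_k,y_1$. Moreover, $x_1$ can only qualify through the first term of the minimum, and $x_k$ through the second. These two terms add up to at least $k+r-1\ge4$. So one of the chosen coordinates is $y_1$, and $\lfloor|\mu_1|\rfloor\ge k-1\geq 2$.

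By Lemma \ref{weights}, this implies $r\ge3$, $j\ge4$ and $N-j\ge4$. Thus $t'\ge6$ and $d(x_k)\ge3$, so the other chosen coordinate is $x_1$. Therefore
$$3\ge d(x_1)+d(y_1)=k+2-\alpha_1+\lceil j/2\rceil-\lfloor\mu_1\rfloor .$$
Since $\mu_1\le j/2$, we get $k=3$, $\alpha_1=2$, $j$ even and $\mu_1=j/2$. This proves (1).

Next, $d(x_1)=j/2-1\le2$ gives $j\in\{4,6\}$. The coordinates $x_2$, $x_3$ and $y_p$ for $p\ge3$ have depth at least $4$. So \eqref{depth} for $i=3$ forces $r\ge4$ and $|\mu_2|=2$. If $j=6$, Lemma \ref{weights} would give $N\ge12$ for $r=4$ and $N\ge20$ for $r\ge5$. But $N\le10$ in the first case and $N\le 16$ in the second. Hence $j=4$ and, with $c=r/2$,
$$\lambda+\rho=(c+2,c-1,c-2;\ c+1,\pm c,\ c-3+\mu_3,\dots).$$
Since $|\mu_3|\le2$, the absolute values are distinct only for $\mu=(2,\pm2,0,\dots,0)$. Each such summand contributes one dimension to $H^4$.

It remains to count these summands. For $r=4$ they are the fourth symmetric powers of the half-spin representations of $Spin_4$. There are $\binom a4+\binom b4$ of them, and $a+b\le5$. For $r\ge5$, Lemma \ref{weights} forces $N=16$, hence $7\le r\le10$. These are the last five types in \eqref{seven}. Exactly four weight vectors of $\cE^\vee$ then have first two signs $(+,+)$. Their wedge product is the only weight vector of $\wedge^4\cE^\vee$ with $\mu_1=\mu_2=2$. It is a highest weight vector fixed by $Spin_{r-4}$, so the multiplicity is one. This proves (2).

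For (3) we have $\alpha=0$, $t=j-1$ and $\nu=\mu+(\pm\frac12,\dots,\pm\frac12)$. If $j=1$ and $\nu\ne0$, then $|y_1|=x_k$. So only the trivial summands of $\cE^\vee\otimes\cE$ have cohomology. If $j\ge2$, every $x_i$ has depth at least $2$. Then \eqref{depth} gives $|\nu_1|\ge k$, so $|\mu_1|\ge k-\frac12$. By Lemma \ref{weights} we get $r\ge 3$ and $j,N-j\ge5$, so every $x_i$ has depth at least $3$. Now \eqref{depth} gives $|\nu_2|\ge k$, and we are in the exceptional case of Lemma \ref{weights}(3). There $\nu=(3,3)$ occurs once for each of the five summands of $\cE$, and $\lambda+\rho=(2,1,0;4,3)$ contributes one dimension to $H^6$.
\end{proof}

On spinor varieties we use the following statement instead. Here $\Sigma^\beta$ is a Schur functor.

\begin{lemma}\label{spinorvar}
Let $r=0$, $n\ge7$ and $1\le t\le 2n+1$. Let $\beta$ be a partition with at most three columns and $|\beta|\le t+2$. Then $H^q(Y,\Sigma^\beta\cU^\vee(-t))=0$ for $q\le t+2$.
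\end{lemma}

\begin{proof}
The coordinates of $\lambda+\rho$ are $z_i-t/2$, where $z_i=n-i+\beta_i$. The $z_i$ fill $\{0,\dots,n+2\}$ except for three gaps $g_1<g_2<g_3$. These are $g_p=n-1+p-\beta'_p$, where $\beta'_p$ is the length of the $p$-th column. Suppose that the bundle is not acyclic. Then every pair of distinct integers in $\{0,\dots,n+2\}$ with sum $t$ contains a gap. There are $\min(\lceil t/2\rceil,n+2-\lfloor t/2\rfloor)$ such pairs, so $t\le6$ or $t\ge 2n-2$.

If $t\le 6$, put $u=\lceil t/2\rceil$. Then $g_u\le t$, so
$$|\beta|\ge u\beta'_u\ge\lceil t/2\rceil\,(6-\lfloor t/2\rfloor).$$
For $t=1,\dots,6$ the right hand side is $6,5,10,8,12,9$. This contradicts $|\beta|\le t+2$.

If $t\ge2n-2$, all coordinates are at most $\theta=n+2-t/2\le3$. Two coordinates with positive sum both lie in $[-\theta,\theta]$. Since absolute values are distinct, this interval contains at most four coordinates if $t=2n-2$, and at most three otherwise. The cohomological degree is the number of pairs with negative sum. It is at least $\binom n2-6\ge 2n+1$ in the first case, and at least $\binom n2-3\ge2n+4$ in the second. In both cases it exceeds $t+2$.
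\end{proof}

\begin{proof}[Proof of Theorem C]
For a bundle $\cF$ on $Y$, the Koszul complex gives a spectral sequence
$$H^q(Y,\wedge^j\cE^\vee\otimes\cF)\Longrightarrow H^{q-j}(X,\cF_{|X}).$$
Recall that $H^0(TY)=\fg$ because $r\neq1$, and that $TY$ and $\cE$ have no higher cohomology.

Let $r\ge2$. The tangent bundle $TY$ is the middle cohomology of the monad
\begin{equation}\label{monad}
\cU^\vee\otimes\cU\hookrightarrow\cU^\vee\otimes V\twoheadrightarrow S^2\cU^\vee .
\end{equation}
By Proposition \ref{bott}(1), $H^{q+1}(\wedge^j\cE^\vee\otimes TY)\simeq H^q(\wedge^j\cE^\vee\otimes S^2\cU^\vee)$ for $j\ge1$ and all $q$. The spectral sequence then yields
\begin{equation}\label{h0}
H^0(\cO_X)=\CC,\qquad H^0(TY_{|X})=\fg,\qquad H^0(\cE_{|X})=H^0(\cE)/\End(\cE)s .
\end{equation}
It also shows that the pair $\big(h^1(TY_{|X}),h^1(\cE_{|X})\big)$ is $(1,0)$ for the types \eqref{seven}, is $(5,5)$ for $X_{3,10}(5,0)$, and is $(0,0)$ otherwise.

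Let $r=0$, so that $TY=\wedge^2\cU^\vee$. We claim that \eqref{h0} holds and that the above pair is $(0,0)$. If $n\in\{5,6\}$, then $b=0$. For $1\le t\le 2n-3$ the bundle $\cO(-t)$ is acyclic. So is $TY(-t)$, since $t$ is a sum of two distinct elements of $\{0,\dots,n\}\setminus\{n-2\}$. The claim follows in this case.

If $n\ge7$, then \eqref{fano} gives $b\le2$ and $N\le2n+1$. So $\wedge^j\cE^\vee$ is a sum of bundles $\Sigma^\beta\cU^\vee(-j)$, where $|\beta|\le j$ and $\beta$ has at most two columns. By Lemma \ref{spinorvar}, for $j\ge1$ its products with $\cO$ and $TY$ have no cohomology in degrees $\le j+2$. For $j\ge2$, its products with $\cO(1)$ and $\cU^\vee(1)$ have none in degrees $\le j+1$. The same then holds for $\cU(1)$, by the sequence $0\to\cU\to V\otimes\cO\to\cU^\vee\to0$. Finally, $\cE^\vee\otimes\cE$ is a sum of copies of $\cO$, $\cU$, $\cU^\vee$ and $\cU^\vee\otimes\cU$, which have no higher cohomology. This proves the claim.

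Since $X$ is Fano, $H^2(TX)=0$ by the Akizuki--Nakano theorem. The normal sequence now gives the required exact sequence, with $\varepsilon=h^1(TY_{|X})-h^1(\cE_{|X})$.
\end{proof}

\noindent{\it Remark.} In the cases \eqref{seven}, the additional deformation comes from a section of $S^2\cU^\vee_{|X}$ that does not extend to $Y$.

\subsection*{Isotropy algebras and local rigidity}
We quote the following part of \'Elashvili's classification \cite{e1,e2}; see also \cite{sk,gl}.
\begin{itemize}
\item For $m\ge9$ and $1\le a\le\frac12\dim\Delta_+$, the generic stabilizer of $\fg$ on $G(a,\Delta_+)$ is the algebra listed for $(a,0)$ in Table 1. It is zero if there is no such entry.
\item For $m=7$ and $a=1,2,3$, it is $\fg_2$, $\fgl_3$, $\fsl_2^{\,2}$ respectively.
\item The generic stabilizer of $\fsl_6$ on $G(a,\wedge^3\CC^6)$ is $\fsl_3^{\,2}$ for $a=1$, and has dimension at most two for $2\le a\le5$.
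\end{itemize}
For $m\geq 9$ the bound on $a$ follows from \eqref{fano}.

Let $V_7$ and $\OO$ be the vector and spin representations of $Spin_7$. Let $\chi\in\OO$ be non-isotropic, with stabilizer $G_2$. For $m=14$, write $V=V_7\oplus V_7$. Then $\Delta_\pm=\OO\otimes\OO$, and $\chi\otimes\chi$ is a general spinor \cite[Proposition 2.2.1]{am}.

For $m=10$, write $V=V_7\oplus V_3$. Then $\Delta_\pm=\OO\otimes\CC^2$, and $A=\chi\otimes\CC^2$ is a general plane. Indeed, $\Hom(A,\Delta_+/A)=\chi^\perp\otimes\fgl_2$, and the summands $\fso_7$ and $V_7\otimes V_3$ of $\fg$ map onto $\chi^\perp\otimes1$ and $\chi^\perp\otimes\fsl_2$.

\begin{lemma}\label{scalars}
Let an algebraic Lie algebra $\fk$ act on $M$, with general orbits of dimension $d$ in $\PP(M)$. If $b\le\dim M-d$, the stabilizer of a general $B\in G(b,M)$ acts on $B$ by scalars.
\end{lemma}

\begin{proof}
For a general flag $\CC v\subset B$, a dimension count gives $B\cap(\fk.v+\CC v)=\CC v$. So the general vector of $B$ is an eigenvector of the stabilizer.
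\end{proof}

\begin{prop}\label{table}
Table 1 is correct. For the non-elementary types that are not listed there, $\fh=0$ for general $s$.
\end{prop}

\begin{proof}
Suppose first that $r\ge2$ or $ab=0$. Then $\End(\cE)=\fgl_a\oplus\fgl_b$, so $\fh$ is the stabilizer of $(A,B)$. The quoted results and triality cover $ab=0$, as well as $m=8$ with $b=1$. They also cover the cases where the stabilizer of $A$ is already zero. We go through the others.

\smallskip\noindent{\it $m=8$, $b=2$.} By triality we may view $\Delta_+$ as the vector representation $E\oplus E^\vee$, with $\dim E=4$. Then $\Delta_-=\wedge^{even}E$ and $B=\wedge^0E\oplus\wedge^4E$, with stabilizer $\fgl(E)$. Let $a\le 3$. A general $A$ projects injectively to $E$ and $E^\vee$. Call the images $E_1$ and $E_2^\perp$. Then $E=E_1\oplus E_2$, and $A$ is the graph of a general bilinear form $E_1\to E_1^\vee$. The stabilizer of such a form is a Cartan subalgebra $\mathfrak t$ of $\fso_a$. Hence
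\begin{equation}\label{b=2}
\fh=\mathfrak t\oplus\fgl(E_2).
\end{equation}

\smallskip\noindent{\it $m=8$, $(3,3)$.} The stabilizer of $B$ acts on $\Delta_+$ as the complexification of $Sp(2)\times Sp(1)$ acting on $\HH^2$. Let $A$ have the real orthonormal basis $(1,0)$, $(0,1)$, $\frac15(3i,4j)$. The imaginary part of the Hermitian product is a map $\wedge^2A\to\mathrm{Im}\,\HH$ with distinct singular values $0,\frac35,\frac45$. So the connected stabilizer of $A$ acts trivially on $A$ and on $\mathrm{Im}\,\HH$, and is trivial. By semicontinuity $\fh=0$.

\smallskip\noindent{\it $m=10$, $(1,1)$.} A general spinor in $\Delta_+$ is conjugate to $1+e_{1234}$, whose annihilator in $V$ is the isotropic line $\CC f_5$. For a general pair of spinors, the two annihilators are not orthogonal, and we may take them to be $\CC f_5$ and $\CC e_5$. Then $\delta_+=\sigma$ and $\delta_-=e_5\sigma'$, where $\sigma,\sigma'$ are general in $\wedge^{even}E$ and $E=\langle e_1,\dots,e_4\rangle$. The group $Spin_8$ acts on this space as $SO_8$. So, with $P=\langle e_5,f_5\rangle$, we may assume that
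\begin{equation}\label{pair}
\delta_+=1+e_{1234},\qquad\delta_-=e_5(1+\zeta e_{1234}),\qquad\fh=\fso(P)\oplus\fso_6=\fso(P)\oplus\fsl(E).
\end{equation}

\smallskip\noindent{\it $m=10$, $(2,b)$.} The stabilizer $\fg_2\oplus\fsl_2$ of $A$ acts on $\Delta_-=\CC^2\oplus(V_7\otimes\CC^2)$. The stabilizer of a line is the stabilizer in $\fg_2\oplus\fgl_2$ of a generator. A general generator gives a general vector of $\CC^2$ and a general Gram matrix in $S^2\CC^2$. No non-zero element of $\fgl_2$ kills both. So for $b=1$, $\fh$ is the stabilizer in $\fg_2$ of two general vectors of $V_7$, which is $\fsl_2$. For $b=2$, Lemma \ref{scalars} applies with $d=14$. Thus $\fh\subset\fg_2$ kills four general vectors, and is zero.

\smallskip\noindent{\it $m=12$, $(1,1)$.} The stabilizer $\fsl_6$ of $A$ acts on $\Delta_-=\CC^6\oplus\wedge^3\CC^6\oplus(\CC^6)^\vee$. The middle component cuts it down to $\fsl_3^{\,2}$. A general vector and covector then cut each factor down to $\fsl_2$.

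\smallskip\noindent{\it $m=10$, $(3,b)$ and $m=12$, $(2,b)$.} The stabilizer of $A$ is $\fk=\fsl_2^{\,p}$, with $p=2$ and $p=3$ respectively. By Lemma \ref{scalars} it suffices to show that a general point of $\PP(\Delta_-)$ has zero stabilizer in $\fk$. A non-zero stabilizer contains a non-zero nilpotent element or the generator of a one-dimensional torus.

The nilpotent lines of $\fk$ form a family of dimension $2p-1$. Each degenerates in $\PP(\fg)$ to $[e_1\wedge e_2]$, so its kernel in $\Delta_-$ has codimension at least $\frac14\dim\Delta_->2p-1$.

The generators of tori form countably many conjugacy classes, of dimension at most $2p$. Let $\xi=(\xi_1,\dots,\xi_n)$ be one of them. If $\xi_i\ne\pm\xi_j$ for some $i,j$, changing the $i$-th and $j$-th signs of a weight changes the eigenvalue. Eigenspaces then have dimension at most $\frac12\dim\Delta_-$. Otherwise their dimensions are binomial coefficients $\binom ni$. In both cases they have codimension at least $6$ for $m=10$, and at least $12$ for $m=12$. This exceeds $2p$. So these kernels and eigenspaces do not cover $\Delta_-$, and $\fh=0$.

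\smallskip\noindent{\it $m=14$, $(1,1)$.} The $\fg_2^{\,2}$-module $\Delta_-$ has $V_7\otimes V_7$ as a summand. A general line in this summand has zero stabilizer even in $\fso_7^{\,2}$, by the singular value decomposition. So $\fh=0$.

\smallskip
Finally, suppose that $r=0$ and $ab>0$, so that $n\ge7$. The space $\Hom(\cS_-,\cS_+)=V$ acts on sections by Clifford multiplication. So $\fh$ is the stabilizer of $B$ and of $A+V.B$. The stabilizer of $B$ is zero unless $n=7$ and $b=1$. In that case the $\fg_2^{\,2}$-module $M=\Delta_+/V.B$ has dimension at least $50$ and contains $V_7\otimes V_7$. As $a\le6\le50-28$, Lemma \ref{scalars} gives $\fh=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For the types of Table 1, Theorem C gives $h^1(TX)=\kappa$. The entries with $\kappa=0$ are those of the statement. For the other types, it is enough to see that $H^0(\cE)/\End(\cE)s$ has larger dimension than $\fg$. For $m=8,\dots,14$ its dimension is at least
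$$30,\ 39,\ 48,\ 60,\ 87,\ 124,\ 112,\qquad\text{while}\qquad\dim\fg=28,\ 36,\ 45,\ 55,\ 66,\ 78,\ 91.$$
For $m\ge15$ it is at least $\dim\Delta_+-1>\binom m2$.
\end{proof}

\subsection*{Open orbits}
By Theorem C, the cohomogeneity of a non-elementary $X$ can be computed with the group $H$. We start with the cases that follow from general principles, and then proceed by increasing $m$.

\begin{prop}\label{spherical}
The manifolds $X_{3,8}(a,0)$ and $X_{3,8}(1,1)$ are quasi-homogeneous, and so is $X_{k,m}(1,0)$ for $9\le m\le12$.
\end{prop}

\begin{proof}
A spherical subgroup of $G$ has finitely many orbits on $Y$ \cite{brion}. By Kr\"amer's list \cite{kramer}, symmetric subgroups are spherical, and so are
$$G_2\subset SO_8,\qquad Spin_7\subset SO_9,\qquad SO_2\times Spin_7\subset SO_{10},\qquad GL_n\subset SO_{2n+1}.$$
For $m\le10$ the group $H$ contains one of these, up to isogeny, and we are done.

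For $m=11,12$, a general spinor is $\delta=1+e_{1\cdots n}$ \cite{sk}. The preimage $\Gamma\subset G$ of $GL_n$ is spherical and preserves the pencil $\langle1,e_{1\cdots n}\rangle$. Let $Z\subset X$ be the base locus of this pencil. Suppose that $x\in X\setminus Z$, $g\in\Gamma$ and $gx\in X$. Then $\delta$ and $g^{-1}\delta$ both vanish at $x$, so they are proportional. Thus the stabilizer of $[\delta]$ has finitely many orbits in $X\setminus Z$. If this set is empty, $\Gamma$ itself acts on $X$ with finitely many orbits.
\end{proof}

\begin{prop}\label{eight}
The manifolds $X_{3,8}(2,1)$, $X_{3,8}(2,2)$ and $X_{3,8}(3,1)$ are quasi-homogeneous.
\end{prop}

\begin{proof}
By triality, an isotropic $y\in\Delta_-$ defines a maximal isotropic subspace $M_y\subset\Delta_+$, and $Y$ is the variety of pairs $([x],[y])$ with $x\in M_y$. So $X$ maps onto the quadric in $\PP(B^\perp)$, with fibers $\PP(M_y\cap A^\perp)$. The general fiber has dimension $3-a$. For such a fiber, $M_y\to A^\vee$ is onto.

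Take $b=2$ and $a=1,2$; the type $(1,2)$ is the same as $(2,1)$. In the notation of \eqref{b=2}, the quadric is $G(2,E)$, and $M_y=L\oplus L^\perp$ for the plane $L$ defined by $y$. The group $GL(E_2)$ has an open orbit on $G(2,E)$. It remains to find a torus that fixes a point $L$ of this orbit and has an open orbit in the fiber.

For $a=1$, let $E_1=\langle e_1\rangle$, $E_2=\langle e_2,e_3,e_4\rangle$ and $L=\langle e_1+e_2,e_3\rangle$. The torus that scales $e_3$ and $e_4$ has weights $0,0,t_3,-t_4$ on $M_y$, and weight $0$ on $A$. So it has an open orbit on the fiber $\PP^2$. For $a=2$, the plane $L$ is the graph of an isomorphism $E_1\simeq E_2$, through which we let $\mathfrak t$ act on $E_2$. The weights are $\pm t$ on each of $L$, $L^\perp$ and $A$. So the action on the fiber $\PP^1$ is non-trivial.

Take $(a,b)=(3,1)$. Then $X\to\QQ^5\subset\PP(V_7)$ is birational, and $A\subset\Delta_+=\OO$. Since $\kappa=0$, the compact group $Spin(7)$ has an open orbit on real three-planes, hence is transitive on them. So we may take $A=\mathrm{Im}\,\HH\otimes\CC$. Then $H$ contains the stabilizer $SO(4)\subset G_2$ of $\HH$. This group is transitive on the product of the unit spheres in $\mathrm{Im}\,\HH\oplus\HH^\perp=\RR^3\oplus\RR^4$. Hence the complex orbit of $[v_1+iv_2]\in\QQ^5$, for such unit vectors $v_1,v_2$, has dimension five.
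\end{proof}

\begin{prop}\label{ten}
For $k=3,4$, the manifolds $X_{k,10}(2,0)$ and $X_{k,10}(1,1)$ are quasi-homogeneous.
\end{prop}

\begin{proof}
We first treat $k=3$, where $\dim X=11$. We find a point $U$ with open orbit whose stabilizer contains a torus mapping onto a maximal torus of $SO(U^\perp/U)$.

\smallskip\noindent{\it Type $(2,0)$.} Let $U\subset V_7\oplus V_3$ be an isotropic graph of an embedding $\phi:V_3\to V_7$. Put $C=\phi(V_3)^\perp\subset V_7$, so that $U^\perp=U\oplus C$. The stabilizer of $U$ in $Spin_7$ is $Spin(C)=SL_2\times SL_2$. Under $Spin(\phi(V_3))\times Spin(C)$ there is an orthogonal decomposition
$$\OO=(\CC^2\otimes S')\oplus(\CC^2\otimes S''),$$
where $S',S''$ are the half-spin representations of $Spin(C)$. Say that the fiber of $\cS_+$ at $U$ is $S'$. Choose the non-isotropic spinor $\chi$ in $\CC^2\otimes S''$. By Schur's lemma, the sections in $A=\chi\otimes\CC^2$ vanish at $U$, so $U\in X$.

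As a tensor in $\CC^2\otimes S''$, the spinor $\chi$ has rank two. So the stabilizer of $U$ in $G_2$ is exactly $SL(S')$, and the $G_2$-orbit of $U$ has dimension $11$. Moreover, any element of $Spin(C)$ can be multiplied by an element of $Spin(\phi(V_3))$ so as to fix $\chi$. Letting the latter act on $V_3$ through $\phi$, we get an element of $H$ fixing $U$. So the stabilizer of $U$ in $H$ maps onto $SO(C)$.

\smallskip\noindent{\it Type $(1,1)$.} In the notation of \eqref{pair}, let $U$ be spanned by
$$u_1=(1-\zeta)e_5+\zeta e_1-f_2,\qquad u_2=f_5+e_2+f_1,\qquad u_3=e_3+f_4 .$$
This space is isotropic. The spinor $u_3.\delta_+=e_3-e_{123}$ is killed by $u_2$, and $u_3.\delta_-=-e_5(e_3-\zeta e_{123})$ is killed by $u_1$. So $U\in X$.

Let $\xi\in\fh$ preserve $U$. It commutes with the projections to $P$, $E$ and $E^\vee$. So it preserves $\CC u_3$ and acts on $U/\CC u_3\simeq P$ through $\fso(P)$. This leaves at most four parameters for $\xi_{|U}$. If $\xi_{|U}=0$, then $\xi$ kills $P$, $e_1,e_2,e_3,f_1,f_2,f_4$, which leaves one parameter. So the orbit of $U$ has dimension at least $16-5=11$. The torus of $H$ with weights $(t,-t,t',-t',t)$ on $e_1,\dots,e_5$ preserves $U$, and has weights $\pm t,\pm t'$ on $U^\perp/U$.

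\smallskip
Now consider the isotropic flags $U\subset U'$ with $U\in X_{3,10}(a,b)$ and $\dim U'=4$. They form a $\PP^1\times\PP^1$-bundle, on which $H$ has an open orbit by the above. This bundle maps to $X_{4,10}(a,b)$, and it suffices to show that the map is onto. Let $U'\in X_{4,10}(a,b)$, and choose a hyperbolic basis in which $U'=\langle e_1,\dots,e_4\rangle$. If $\delta$ is one of the two spinors, each of its monomials involves one of $e_1,\dots,e_4$. So for $\omega\in\wedge^3U'$, the spinor $\omega.\delta$ is a multiple of $e_{1234}$ or of $e_{12345}$, according to parity. We get only two linear conditions on $\PP(\wedge^3U')=\PP^3$, and they have a solution.
\end{proof}

We come to the cases left open in \cite{fm}. Passing to a real form makes all the orbits visible.

\begin{prop}\label{fourteen}
The manifold $X_{k,14}(1,0)$ is quasi-homogeneous for $k=3$. It has cohomogeneity exactly one for $k=4,5,6$.
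\end{prop}

\begin{proof}
Let $W=\RR^7$ be Euclidean, with Clifford algebra $Cl$ and parity automorphism $x\mapsto\hat x$. In this proof $\OO=\RR^8$, so that $Cl^+=\End(\OO)=\OO\otimes\OO$. Give $V_\RR=W\oplus W$ the form $|v|^2-|w|^2$. The rule
$$(v,w).x=vx+\hat xw$$
makes $Cl$ the spin module of $V_\RR$, and we take $\Delta_+=Cl^+\otimes\CC$. Under $Cl\simeq\wedge^\bullet W$, the vector $(u,u)$ acts as the wedge product by $2u$. The compact group $K=Spin(7)\times Spin(7)$ acts by $x\mapsto g_1xg_2^{-1}$. Let $X$ be defined by the general spinor $\chi_0\otimes\chi_0$, with $|\chi_0|=1$. Let $H_c=G_2\times G_2\subset K$ be the compact form of $H$.

A real isotropic $k$-plane is the graph of an isometry between two $k$-planes of $W$. So $K$ is transitive on $Y(\RR)$. Fix a $k$-plane $D\subset W$, and put $C=D^\perp$ and $U_0=\{(u,u)\mid u\in D\}$. Let $L$ be the stabilizer of $U_0$ in $K$. Its identity component is the image of $Spin(D)\times Spin(C)\times Spin(C)$ under $(d,c_1,c_2)\mapsto(dc_1,dc_2)$.

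For $g=(g_1,g_2)\in K$, put $\chi=g_1\chi_0$ and $\chi'=g_2\chi_0$. Then $g^{-1}U_0\in X$ if and only if $\omega_D\wedge(\chi\otimes\chi')=0$. This means that $\chi\otimes\chi'$ has no component in $\wedge^\bullet C$. Distinct even monomials in an orthonormal basis are orthogonal for the trace form of $\End(\OO)$. So the condition is $\mathrm{tr}(c\,\chi\otimes\chi')=0$ for all $c\in Cl^+(C)$. In other words, $(\chi,\chi')$ must belong to
$$Z=\{(\chi,\chi')\in S^7\times S^7\mid \chi'\perp Cl^+(C)\chi\}.$$

The set of these $g$ is thus a principal $L$-bundle over $X(\RR)$ and a principal $H_c$-bundle over $Z$. Hence the $H_c$-orbits in $X(\RR)$ correspond to the $L$-orbits in $Z$, with the same codimensions and conjugate stabilizers. We shall see that $Z$ is non-empty. Since $X$ is smooth and irreducible, $X(\RR)$ is then a Zariski dense manifold of dimension $\dim X$. The complex orbit of a real point has the same dimension as its real orbit. So the cohomogeneity of $X$ is the smallest codimension of an $L$-orbit in $Z$. We describe the orbits of the identity component of $L$.

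\smallskip\noindent $k=6$. The group $Spin(D)=SU(4)$ acts on $\OO=\CC^4$, and $Cl^+(C)=\RR$. Pairs of unit vectors are classified by their Hermitian product. On $Z$ this product ranges over $i[-1,1]$. So the cohomogeneity is one.

\smallskip\noindent $k=5$. The group $Spin(D)=Sp(2)$ acts on $\OO=\HH^2$, and $Cl^+(C)=\CC$ acts by right multiplication. Under $Sp(2)$, pairs of unit vectors are classified by their quaternionic product $h$. On $Z$ it ranges over the unit disc of $\CC j$. The two circles $Spin(C)$ rotate this disc. So the orbits are classified by $|h|\in[0,1]$, and the cohomogeneity is one.

\smallskip\noindent $k=4$. The group $Spin(D)=Sp(1)^2$ acts on $\HH^2$ by diagonal matrices, and $Cl^+(C)=\HH$ acts by right multiplication. So $Z$ is the set of orthonormal quaternionic bases. Its quotient by $Spin(C)^2$ is $\HH\PP^1$. The orbits are classified by the norm of the first coordinate of $\chi$, and the cohomogeneity is again one.

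\smallskip\noindent $k=3$. Now $Cl^+(C)=\HH\times\HH$ acts on $\HH^2$ by diagonal matrices, and $Spin(D)=Sp(1)$ acts by right multiplication. The condition says that $\chi$ and $\chi'$ lie on different coordinate axes. So $Z$ consists of two copies of $S^3\times S^3$, and each of them is an orbit.
\end{proof}

\subsection*{Elementary types}

\begin{prop}\label{elementary}
For $2\le a\le5$, the manifold $X_{6,12}(a,1)$ is neither locally rigid nor quasi-homogeneous. For all other elementary types, every component of $X_{k,m}(a,b)$ has both properties.
\end{prop}

\begin{proof}
For $k=1$ the equations $v.\delta=0$ are linear, so $X$ is a projective space or is empty.

Let $k=2$. Then $Y\subset\PP(\fg)$ is the adjoint variety, and $X=Y\cap\PP(\fh_0)$, where $\fh_0$ is the annihilator of $A$ and $B$. Except for $X_{2,10}(1,0)$, the algebra $\fh_0$ belongs to a reductive group. For $m=7,8$ this holds because the spin representations are real for the compact form, so that we may take a real general section. For $m\ge9$, all types allowed by \eqref{fano} appear in Table 1, and $\fh_0$ is an ideal of $\fh$. We now use Richardson's argument \cite{richardson}. Since $\fh_0$ has an invariant complement in $\fg$, the affine tangent space to $X$ at $[x]$ lies in $[\fg,x]\cap\fh_0=[\fh_0,x]$. So all orbits are open. The components of $X$ are therefore rational homogeneous, hence locally rigid.

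The manifold $X_{2,10}(1,0)$ is quasi-homogeneous by Proposition \ref{spherical}. Its rigidity is stated in \cite{fm}; here is a check in the notation of Proposition \ref{bott}. For $\wedge^j\cE^\vee$, the block $y$ is $(\frac52,\frac32,\pm\frac12)$ if $j=1,3$, is $(3,1,0)$ if $j=2$, and is $(2,1,0)$ if $j=4$. The coordinate $x_2=3-\frac j2+\alpha_2$ equals some $|y_p|$ unless $j=2$ and $\alpha_2=0$. In that case $\lambda+\rho=(3+\alpha_1,2;3,1,0)$. So $\cI_X\otimes\cU^\vee\otimes\cU$ is acyclic, while $\cI_X\otimes\cU^\vee$ and $\cI_X\otimes S^2\cU^\vee$ have only $H^0$, of dimensions $1$ and $10$. The multiplication $V\otimes H^0(\cI_X\otimes\cU^\vee)\to H^0(\cI_X\otimes S^2\cU^\vee)$ is injective, hence bijective. By \eqref{monad}, $\cI_X\otimes TY$ is acyclic. For $j\geq2$, every summand of $\wedge^j\cE^\vee\otimes\cE$ has $y_1\in\{x_1,x_2\}$, and $j=1$ is as in Proposition \ref{bott}. Hence \eqref{h0} holds and $h^1(TX)=\kappa=0$.

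For $(k,m)=(4,8)$, and for $(k,m)=(5,10)$ with $b>0$, adjunction shows that the index is at least the dimension. By the Kobayashi--Ochiai theorem, the components are quadrics or projective spaces.

Finally, $X_{6,12}(0,1)$ is $G(3,6)$, embedded by $L\mapsto L\oplus L^\perp$ \cite{fm}. So $X_{6,12}(a,1)$ is a general linear section of $G(3,6)$ of codimension $a\le5$. By \cite[Proposition 3.2]{bfm}, its vector fields form the stabilizer in $\fsl_6$ of a general point of $G(a,\wedge^3\CC^6)$, and it is locally rigid exactly when the orbit of this point is open. For $a\ge2$ we have $a(20-a)>35$ and $h^0(TX)\le2<\dim X$. For $a=1$ both properties hold \cite[Theorems 1.1 and 1.2]{bfm}.

On $G(3,6)$, the bundle $\cU(1)$ splits as $\wedge^2L^\vee\oplus\wedge^2(L^\perp)^\vee$, and all its sections extend to $Y$ by equivariance. So $X_{6,12}(0,2)$ parametrizes the subspaces that are Lagrangian for two general symplectic forms. This is $(\PP^1)^3$ by \cite[Theorem 3.1]{kuznetsov}. Its hyperplane section $X_{6,12}(1,2)$ is the sextic del Pezzo surface, which is rigid and toric.
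\end{proof}

\section{Two non-trivial families}

Two types remain, $X_{3,9}(2,0)$ and $X_{3,13}(1,0)$. Each has one modulus by Theorem C. As in \cite{fm}, we study them by passing from $m$ to $m+1$.

Let $X'=X_{3,m+1}(a,0)$, with its group $H'$, and let $v\in\CC^{m+1}$ be a general vector. The bundle $\cS_+$ restricts to the spinor bundle of $OG(3,v^\perp)$, and $Spin_{m+1}$ is transitive on non-isotropic lines. Hence
$$X_v=\{U\in X'\mid v\in U^\perp\}$$
is a general $X_{3,m}(a,0)$, and its algebra $\fh$ is the stabilizer of $v$ in $\fh'$. The pairs $(U,v)$ form a vector bundle over $X'$. So the generic stabilizer on $X_v$ is the stabilizer of a general $v\in U^\perp$ in the isotropy group of a general $U\in X'$.

\begin{prop}\label{nine}
The manifolds $X_{3,9}(2,0)$ form a non-trivial family of Fano eightfolds of Picard number one and index three, with $h^1(TX)=1$. The group $SL_3$ acts on each of them with a free open orbit, whose complement is an irreducible divisor.
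\end{prop}

\begin{proof}
We use the subgroup $G_2\subset H'$, in which the stabilizer of $v$ is $SL_3$. By the proof of Proposition \ref{ten}, $G_2$ has an open orbit on $X'$, with isotropy group $SL(S')$. This group acts on $C=S'\otimes S''\subset U^\perp$ with trivial generic stabilizer. So $SL_3$ has a free orbit on $X_v$, which is open since $\dim X_v=8$. By Theorem C, the Kodaira--Spencer map at a general section is onto $H^1(TX)=\CC$. So the family is non-trivial.

The annihilator in $\CC^9$ of a non-zero spinor is isotropic, so it contains at most a $\PP^3$ of three-planes. Hence the map $\PP(\cE^\vee)\to\PP(H^0(\cE)^\vee)$ has fibers of dimension at most three. This means that $\cE$ is $3$-ample. By Sommese's theorem \cite[Proposition 1.16]{sommese}, restriction from $Y$ to $X$ is an isomorphism on integral cohomology in degrees less than $\dim Y-N-3=5$. So $\mathrm{Pic}(X)$ is generated by $\cO(1)$, and the index is $5-2=3$. Finally, $SL_3$ is affine and factorial, and its units are constant. So the boundary is a divisor whose components form a basis of $\mathrm{Pic}(X)$.
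\end{proof}

\begin{prop}\label{thirteen}
The manifold $X_{3,13}(1,0)$ has cohomogeneity exactly one.
\end{prop}

\begin{proof}
We use the case $k=3$ in the proof of Proposition \ref{fourteen}, with $\chi=(1,0)$ and $\chi'=(0,1)$. Up to a finite group, the stabilizer of this pair in $L$ consists of the triples
$$d=p,\qquad c_1=(p,q_1),\qquad c_2=(q_2,p),\qquad\text{with }p,q_1,q_2\in Sp(1).$$
It has dimension nine, and it acts by rotations on each summand of $U_0^\perp\simeq D\oplus C\oplus C$. The elements $p$ act transitively on the spheres of $D$. The elements $q_1$ and $q_2$ act transitively on the spheres of the first and second copy of $C$. So a general orbit is $S^2\times S^3\times S^3$, and the generic stabilizer has dimension one. The general orbit of $SL_3\times SL_3$ on $X_v$ therefore has dimension $15$, while $\dim X_v=16$. By Theorem C there are no other vector fields.
\end{proof}

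\begin{proof}[Proof of Theorem B]
The manifolds $X_{5,10}(2,0)$ and $X_{7,14}(1,0)$ are quasi-homogeneous by \cite[Proposition 4.8 and Theorem 1.2]{bfm}. The manifold $X_{7,14}(0,1)$ is an equivariant compactification of $G_2$ \cite{manivel}. The other types of the statement are covered by Propositions \ref{spherical}, \ref{eight}, \ref{ten}, \ref{fourteen} and \ref{nine}.

Conversely, by Theorem C an open orbit requires $\dim\fh\ge\dim X$, so the type appears in Table 1. This inequality fails in the following cases:
\begin{itemize}
\item $m=8$ and $(a,b)=(3,2)$, where $\dim\fh=2$ and $\dim X=4$;
\item $m=10$ and $a+b=3$, where $\dim\fh\le6$ and $\dim X\ge7$;
\item $m=12$ and $a+b=2$, where $\dim\fh\le9$ and $\dim X\ge13$;
\item $m=13$ and $k=4,5$, where $\dim\fh=16$ and $\dim X\ge22$.
\end{itemize}
Only $X_{3,13}(1,0)$ and $X_{k,14}(1,0)$ for $k=4,5,6$ are left. They have cohomogeneity one by Propositions \ref{thirteen} and \ref{fourteen}.
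\end{proof}

\end{document}
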